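\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Mb}{\overline{M}}

\begin{document}
\title{Critical runoff on the diamond lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study overland flow on a hill-slope whose drainage paths are coalescing random walks, at the critical rainfall rate.
When the drainage network is replaced by a branching process, the critical runoff is known to have finite mean and tail exponent $3/2$.
We show that the network itself behaves differently.
The mean critical runoff from a slope of length $n$ lies between $cn^{\eta}$ and $Cn^{1/4}$ for some $\eta>0$.
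On an infinite slope the runoff has finite moments of every order below $2/3$, and an infinite moment of some order below $1$.
The transition is nevertheless continuous: at the critical point no stream runs for ever.
\end{abstract}

\section{Context and main results}

A hill-slope can shed water even when its soil could, on average, absorb all of the rain.
One reason is that trickles merge, and a merged stream is better able to cross absorbent ground.
Jones \cite{Jon19} proposed a model of this effect, in which water follows the coalescing random walks of Scheidegger's drainage network \cite{Sch67}.
To make the model solvable he replaced the network by a critical Bienaym\'e--Galton--Watson (BGW) tree.
He found a critical amount of rainfall, at which the runoff $W$ has finite mean and satisfies $\Pb(W>x)\sim Cx^{-3/2}$.

The branches of a BGW tree grow independently, whereas neighbouring catchments on a slope compete for the same ground.
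Here we keep that dependence, and ask what the slope does at its critical point.

\subsection{Runoff on the diamond lattice}

Fix $\beta\in(0,1)$ and put $\sigma^2=\beta(1-\beta)$.
The \emph{cells} are the pairs $(x,t)$ with $t\in\Z$ and $x+\beta t\in\Z$.
The \emph{row} $t$ increases downhill.
Independently for each cell, an \emph{arrow} points from $(x,t)$ to $(x+1-\beta,t+1)$ with probability $\beta$, and otherwise to $(x-\beta,t+1)$.
This is the diamond lattice, sheared so that the paths obtained by following arrows have no drift.
Paths move independently until they meet, and never cross.

Let $\Tr_v$ be the tree of cells whose paths pass through $v$.
On average it has one cell in each row from that of $v$ upwards.
The chance that it occupies more than $n$ rows equals the chance that paths from adjacent cells are still apart after $n$ steps, so
\begin{equation}\label{height}
\Pb(\Tr_v\text{ occupies more than $n$ rows})\le Cn^{-1/2}.
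\end{equation}

Rain falls at rate $\rho>0$.
The infiltration rates $J_v$ are i.i.d., non-constant, non-negative and independent of the arrows.
Subtracting a constant from both rates, we take $\operatorname{ess\,inf}J=0$.
We assume that for some finite $\kappa$
\begin{equation}\label{J}
\Ex(J-y)^+\le\kappa\,\Pb(J\ge y)\qquad\text{for all }y\ge0.
\end{equation}
Bounded and exponential laws satisfy (\ref{J}), so both of the laws used in \cite{Jon19} are allowed.
With $X_v=\rho-J_v$, the runoff is defined by
\begin{equation}\label{W}
W_v=\Big(X_v+\sum_{u\to v}W_u\Big)\vee0 .
\end{equation}
Write $W^n_v$ for the runoff when only the lowest $n$ rows of $\Tr_v$ are kept, with $W^0_v=0$.
Then $m_n=\Ex W^n$ is the mean runoff per unit width from a slope of length $n$.
The net contribution of a cell has mean
\[
\theta=\Ex\Big[W_v-\sum_{u\to v}W_u\Big]=\lim_{n\to\infty}(m_{n+1}-m_n),
\]
by dominated convergence.

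Call $v$ \emph{wet} if $W_v>0$, and \emph{saturated} if $X_v+\sum_{u\to v}W_u\ge0$.
Let $\pi$ be the probability that the whole downhill path from a given cell is saturated; such a path is an \emph{infinite stream}.
Let $\mathcal H$ be the number of cells in the longest wet path ending at a given cell.

\subsection{Runoff at the critical point}

We state the results now and prove them in Sections \ref{upper.sec} to \ref{lower.sec}.
Constants $c,C\in(0,\infty)$ depend only on $\beta$ and the law of $J$, and may change from line to line.
The first statement is a preliminary one, which identifies the critical point.

\begin{prop}\label{point.prop}
There is a $\rho_c\in(0,\Ex J)$ such that $\Ex W\le C/(\rho_c-\rho)$ for $\rho<\rho_c$, while $\theta>0$, $\pi>0$ and $\Ex W=\infty$ for $\rho>\rho_c$.
\end{prop}

Our main result concerns the size of the runoff at $\rho_c$.

\begin{thm}\label{main.thm}
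There is an $\eta>0$ such that, at $\rho=\rho_c$,
\[
cn^{\eta}\le\Ex W^n\le Cn^{1/4}\qquad\text{for all }n\ge1.
\]
At $\rho=\rho_c$ we also have $\Pb(W>x)\le Cx^{-2/3}$ for $x>0$, and $\Ex W^p=\infty$ for $p>1-\eta/2$.
Finally, $\Ex W\ge c(\rho_c-\rho)^{-\eta}$ for $\rho<\rho_c$ close to $\rho_c$.
\end{thm}

Thus the critical exponent $p_c=\sup\{p:\Ex W^p<\infty\}$ satisfies
\[
2/3\le p_c<1,
\]
whereas the BGW tree gives $p_c=3/2$.
On the BGW tree the mean runoff stays bounded up to the critical point and then jumps to infinity.
On the lattice it diverges, at least as fast as a power.
We do not determine $p_c$, and our $\eta$ is not explicit.

The last result says how far water travels at the critical point.

\begin{thm}\label{stream.thm}
At $\rho=\rho_c$ we have $\theta=\pi=0$, and $\Ex\mathcal H^p<\infty$ if and only if $p<1/2$.
Moreover $\theta=o(\rho-\rho_c)$ as $\rho\downarrow\rho_c$.
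\end{thm}

The height of the whole tree $\Tr_v$ has the same moment threshold $1/2$.
In hydrological terms the results read as follows.

\begin{framed}
At the critical rainfall every stream is eventually absorbed, and yet the mean discharge grows like a power of the length of the slope.
The tree approximation predicts a bounded discharge, and so underestimates large flows.
\end{framed}

\subsection{Links to other work}

For integer-valued $X\ge-1$, Equation (\ref{W}) describes parking on a tree \cite{GP19}.
Curien \& H\'enard \cite{CH22} located the transition on general critical BGW trees with finite variance, and showed that the mean flux is finite at criticality.
Contat \& Curien \cite{CC25} proved universality results for the fully parked trees.
These works rely on the independence of subtrees.
Bou-Rabee \& Panagiotis \cite{BP26} found the critical scaling of parking on a lattice when the cars follow independent walks.
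There the cars do not coalesce, and the critical point is where cars and spaces balance.

Read with the row as time, our model is a discrete-time relative of the one-dimensional aggregation model with deposition and evaporation of Majumdar, Krishnamurthy \& Barma \cite{MKB98,MKB00}.
Their simulations indicated a critical exponent different from the mean-field one.
Rajesh \cite{Raj04} argued for a value corresponding to $p_c=5/6$, and a scaling theory is given in \cite{CRZ10}.
Connaughton, Rajesh, Tribe \& Zaboronski \cite{CRTZ} proved that the continuous-time model has a transition, and listed its behaviour at criticality among the open problems.
Theorem \ref{main.thm} proves the predicted anomalous scaling for the diamond lattice, within a range containing $5/6$.
We know of no earlier rigorous result on the critical exponents of either model.

Several of our tools are borrowed.
Reading the transition from the drift along a single path goes back to \cite{GP19,Jon19,CH22}.
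The van den Berg--Kesten--Reimer (BKR) inequality was applied to coalescing walks in \cite{BK00,CRTZ}.
Section \ref{stream.sec} adapts the fluctuation argument of Aizenman \& Wehr \cite{AW90}, and Lemma \ref{loss.lem} is modelled on the finite-size criteria of percolation theory.

\section{Proofs: the critical point and the upper bounds}\label{upper.sec}

\subsection{Runoff along a path}

A \emph{patch} with root $v$ is a subset $A$ of $\Tr_v$ which contains, with each of its cells, the path from that cell to $v$.
Put $X(A)=\sum_{u\in A}X_u$.
As observed in \cite{Jon19}, $W_v^n$ is the maximum of $X(A)$ over patches with root $v$ and at most $n$ rows, the empty patch included.

The \emph{slab} is the model with all rows above row $1$ removed, so its runoff in row $n$ is $W^n$.
For $v$ in row $n$, an optimal patch is formed by the cells joined to $v$ by paths that are wet in the slab.

Let $\gamma=(\gamma_1,\gamma_2,\ldots)$ be the path from a fixed cell of row $1$ with $|x|<1$.
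For $t\ge2$, a cell other than $\gamma_{t-1}$ that points to $\gamma_t$ is called a \emph{side cell}.
Let $I_t^n$ be the value of $W^n$ at this cell, or $0$ if there is none.
Seen from $\gamma$ the rows are i.i.d., so $(X_{\gamma_t}+I_t^n)_{t>n}$ is stationary and finitely dependent.
Write $\mu_n$ for its mean.
It increases with $n$, and we put $\mu=\lim\mu_n\in(-\infty,\infty]$.
The inflows $I_t^n$ are independent of the values of $X$ on $\gamma$.

Let $V_n$ be the slab runoff at $\gamma_n$.
Then $V_n=S_n+U_n$, where
\[
S_n=\sum_{t=1}^n(X_{\gamma_t}+I_t^{t-1}),\qquad U_n=-\min_{0\le t\le n}S_t .
\]
We call $U_n$ the \emph{loss}, and put
\[
\Delta_n=-\Ex S_n=-(\mu_0+\cdots+\mu_{n-1}),\qquad L_n=\Ex U_n=\Ex V_n+\Delta_n .
\]
To \emph{restart} at row $r$ is to remove all rows above $r$ and take $\gamma_r$ as the first cell.
This gives a copy of the construction that is independent of the removed rows, and whose inflows are no larger than the original ones.

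Finally, let $\tau=\min\{t\ge1:V_t=0\}$ and $T_n=\Ex[\tau\wedge n]$.
Let $Z_t$ be the number of cells of row $1$ in $\Tr_{\gamma_t}$, and let $\zeta=\Ex X^+>0$.
Martingales and stopping times refer to the filtration $\mathcal F_t$ generated by the values of $X$ in rows up to $t$ and the arrows in rows up to $t-1$.

\begin{lem}\label{path.lem}
For $n\ge1$:
\begin{enumerate}
\item[(a)] $m_n-m_{n-1}\le\rho\,\Pb(\tau>n)$ and $m_{n+1}-m_n\ge\zeta\,\Pb(\tau>n)$;
\item[(b)] $\Ex V_{n+1}-\Ex V_n\ge\sigma^2\zeta\,\Ex[Z_n;\tau>n]$;
\item[(c)] $\mu_n-\mu_{n-1}\le\rho\,\Ex[Z_{n+1}-Z_n;\tau>n]$;
\item[(d)] $L_nT_n\le2\kappa n$ and $\Ex U_n^2\le2\kappa L_n+2L_n^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v$ in row $n$, let $\mathcal W(v)$ be the set of cells of row $1$ joined to $v$ by a path that is wet in the slab.
Removing row $1$ from the optimal patch, or adding cells of row $0$ to it, gives
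\begin{equation}\label{rows}
W^n_v-W^{n-1}_v\le\rho|\mathcal W(v)|,\qquad
W^{n+1}_v-W^n_v\ge\sum_{u\to\mathcal W(v)}X_u^+ .
\end{equation}
Now sum over the cells of row $1$, translating each in turn to $\gamma_1$.
We find that the mean of $|\mathcal W(v)|$ is $\Pb(\tau>n)$ when $v$ is fixed, and $\Ex[Z_n;\tau>n]$ when $v=\gamma_n$.
When $v$ is the side cell of $\gamma_{n+1}$ it is $\Ex[Z_{n+1}-Z_n;\tau>n]$.
Since a cell receives one arrow on average, (a) and (c) follow.

For (b), start the path in row $0$.
At its cell in row $n$, the runoffs $W^{n+1}$ and $W^n$ have means $\Ex V_{n+1}$ and $\Ex V_n$.
Given the first arrow of the path and all rows below row $0$, each cell of row $1$ receives on average at least $\min(\beta,1-\beta)\ge\sigma^2$ arrows.
Now use (\ref{rows}).

For (d), put $u_t=U_t-U_{t-1}=(J_{\gamma_t}-y_t)^+$, where $y_t=\rho+V_{t-1}+I_t^{t-1}$ is independent of $J_{\gamma_t}$.
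We have $V_t=0$ exactly when $J_{\gamma_t}\ge y_t$.
So (\ref{J}) gives $\Ex u_t\le\kappa\Pb(V_t=0)$, and integrating (\ref{J}) gives $\Ex u_t^2\le2\kappa\Ex u_t$.
Let $\tau_t$ be the copy of $\tau$ obtained by restarting at row $t+1$.
If $V_t=0$, the next zero of $V$ is at least $\tau_t$ rows later, so
\[
\sum_{t\le n}\mathbf 1\{V_t=0\}(\tau_t\wedge n)\le2n .
\]
Taking expectations gives $L_nT_n\le2\kappa n$.
Restarting also gives $\Ex[U_n-U_t\mid\mathcal F_t]\le L_n$.
The last claim follows from $U_n^2=\sum u_t^2+2\sum u_t(U_n-U_t)$.
\end{proof}

\subsection{How long does a path stay wet?}

The next lemma uses only that $\tau$ is a stopping time.
It is in the spirit of the Burkholder--Davis--Gundy inequalities.
In this subsection constants depend on $\beta$ alone.

\begin{lem}\label{width.lem}
For integers $n,x\ge1$,
\[
\Ex[Z_{\tau\wedge3n};\tau>n]\le\frac{CT_n}{\sqrt n},\qquad
T_n\le C_0T_{x^2}+\frac1x\,\Ex\sum_{t<\tau\wedge n}Z_t .
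\]
\end{lem}

\begin{proof}
The difference of two paths is a martingale whose increments have conditional variance at most $1/2$.
By Chebyshev's inequality, the path started at distance $y$ from $\gamma_1$ joins $\gamma$ by row $\tau\wedge3n$ with probability at most $T_{3n}/(2y^2)\le2T_n/y^2$.
Also $\Pb(\tau>n)\le T_n/n$.
Summing the smaller of these bounds over $y\in\Z$ proves the first inequality.

Let $g_t,g_t'$ be the gaps between $\gamma$ and the paths started $x$ to its left and right.
Let $\nu$ be the first row in which a gap closes.
Until then the increments of the gaps have covariance $-\sigma^2$, so $g_tg'_t+\sigma^2t$ is a martingale, as is well known.
Hence $\Ex[\nu-t\mid\mathcal F_t]\le g_tg_t'/\sigma^2$ on $\{\nu>t\}$.
Now $g_tg_t'\le2x^2+D_t^2/2$, where $D_t=g_t+g_t'-2x$ is a martingale with $\Ex D_{\tau\wedge x^2}^2\le T_{x^2}/2$.
Therefore
\[
\Ex[\tau\wedge\nu]\le T_{x^2}+\sigma^{-2}\,\Ex\big[2x^2+D_{x^2}^2/2;\ \tau>x^2\big]\le(1+3\sigma^{-2})T_{x^2}.
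\]
Since paths do not cross, $Z_t\ge x$ for $t\ge\nu$.
So $\tau\wedge n\le\tau\wedge\nu+x^{-1}\sum_{t<\tau\wedge n}Z_t$, which gives the second inequality.
\end{proof}

\begin{lem}\label{quarter.lem}
If $n\ge1$ and $\mu_n\le0$, then
\[
T_n\le C(1+\kappa/\zeta)^{1/2}n^{1/4},\qquad
\mu_{2n}-\mu_n\le C\rho(1+\kappa/\zeta)^{1/2}n^{-1/4}.
\]
\end{lem}

\begin{proof}
For $s\le n$ we have $\Delta_s\ge0$, so Lemma \ref{path.lem}(b) and (d) give
\[
\sigma^2\zeta\,\Ex\sum_{t<\tau\wedge s}Z_t\le\Ex V_s\le L_s\le\frac{2\kappa s}{T_s}.
\]
By Lemma \ref{width.lem}, $T_s\le C_0T_{x^2}+C\kappa s/(\zeta xT_s)$.
Fix an integer $R\ge4C_0^2$, and take $s=R^{2i}\le n$ and $x=R^{i-1}$.
Then $y_i=R^{-i/2}T_{R^{2i}}$ satisfies
\[
y_i\le\frac{y_{i-1}}2+\frac{C\kappa}{\zeta y_i}.
\]
So either $y_i\le y_{i-1}$ or $y_i^2\le2C\kappa/\zeta$.
As $y_0=1$, we get $y_i\le C(1+\kappa/\zeta)^{1/2}$.
The first bound follows because $T_s/s$ is non-increasing.
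By Lemma \ref{path.lem}(c), $\mu_{2n}-\mu_n\le\rho\,\Ex[Z_{\tau\wedge3n};\tau>n]$, and Lemma \ref{width.lem} gives the second bound.
\end{proof}

Applying the lemma inductively at $n,2n,4n,\ldots$ gives a constant $C_1$ such that, for any $n\ge1$,
\begin{equation}\label{criterion}
\mu_n+C_1\rho(1+\kappa/\zeta)^{1/2}n^{-1/4}<0\quad\Longrightarrow\quad\mu<0 .
\end{equation}

\subsection{Locating the critical point}

\begin{proof}[Proof of Proposition \ref{point.prop}]
Each $\mu_n$ is continuous in $\rho$, and $\mu_n-\rho$ is non-decreasing in $\rho$.
Put $\rho_c=\sup\{\rho:\mu\le0\}$.

To see that $\rho_c>0$, choose $a$ with $0<\Pb(J\ge a)<1$ and replace $J$ by $a\mathbf 1\{J\ge a\}$.
This can only increase $\mu$.
For the new law and $\rho<a$ we have $\kappa=a$ and $\zeta=\rho\,\Pb(J<a)$.
The left side of (\ref{criterion}) with $n=1$ is then $-a\Pb(J\ge a)+O(\sqrt\rho)$, which is negative for small $\rho$.

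We return to the original law.
By continuity of each $\mu_n$ we have $\mu\le0$ at $\rho_c$.
If the inequality were strict, the condition in (\ref{criterion}) would hold at $\rho_c$ for some $n$, and hence also slightly above $\rho_c$.
Therefore
\begin{equation}\label{muzero}
\mu=0\quad\text{at }\rho=\rho_c .
\end{equation}
Since $\mu\ge\mu_1=\rho-\Ex J+2\sigma^2\zeta$, we have $\rho_c<\Ex J$.

If $\rho<\rho_c$, then $L_n\ge\Delta_n\ge(\rho_c-\rho)n$.
Lemma \ref{path.lem}(a) and (d) give $m_n\le\rho T_n\le2\kappa\rho/(\rho_c-\rho)$.

If $\rho>\rho_c$, choose $n$ with $\mu_n>0$.
By the ergodic theorem there is a $b$ such that, for every $r\ge n$, with probability at least $1/2$ all partial sums of $(X_{\gamma_t}+I_t^n)_{t>r}$ exceed $-b$.
This event is independent of $X_{\gamma_1},\ldots,X_{\gamma_r}$.
Take $r>2b/\rho$, and require also that these $r$ values exceed $\rho/2$.
Then $S_t>0$ for all $t\ge1$.
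So $\Pb(\tau=\infty)>0$, which gives $\pi>0$ and, by Lemma \ref{path.lem}(a), $\theta>0$ and $\Ex W=\infty$.
\end{proof}

From now on $\rho=\rho_c$, unless we say otherwise.
Lemma \ref{quarter.lem} and (\ref{muzero}) give $-\mu_n\le Cn^{-1/4}$, and
\begin{equation}\label{upper}
m_n\le\rho T_n\le Cn^{1/4},\qquad 0\le\Delta_n\le Cn^{3/4}.
\end{equation}
In particular $\theta=0$.
By (\ref{height}), $\Pb(W\ge x)\le Cn^{-1/2}+m_n/x$.
Taking $n=\lceil x^{4/3}\rceil$ yields
\begin{equation}\label{tail}
\Pb(W\ge x)\le Cx^{-2/3}.
\end{equation}
This proves the upper bounds in Theorem \ref{main.thm}.

\section{Is there an infinite stream at the critical point?}\label{stream.sec}

Suppose that $\pi>0$.
We show that extra rain, too slight to be detected statistically, would then produce more runoff than (\ref{tail}) allows.

Let $\mathcal K$ be the set of cells whose whole downhill path is saturated.
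For $v\in\mathcal K$, the set $\mathcal K\cap\Tr_v$ is a patch, and induction from its leaves gives $X(\mathcal K\cap\Tr_v)=W_v\ge0$.
Choose $a<b$ with $\Pb(X\le a)>0$ and $\Pb(X\ge b)>0$.
Almost surely every infinite path contains cells with $X\le a$, so $\pi'=\Pb(v\in\mathcal K,\,X_v\le a)>0$.

Let $D_n=\{|x|\le\sqrt n,\ 1\le t\le n\}$.
Let $G_n$ be the event that all of $D_n$ drains through a single cell $v_n$ of row $2n$ with $|x|\le3\sqrt n$.
It occurs if the paths started near $(\pm2\sqrt n,1)$ avoid $D_n$, stay in $|x|\le3\sqrt n$ and meet by row $2n$.
By Donsker's theorem, $\Pb(G_n)\ge c_0>0$ for large $n$.

Fix $\Gamma$ and put $\epsilon=\Gamma n^{-3/4}$.
Independently for each $u\in D_n$, with probability $\epsilon$, replace $X_u$ by its maximum with an independent copy.
Write $\hat X$ and $\hat W$ for the new values and the new runoff.
On $G_n$,
\[
\hat W_{v_n}\ge\sum_{u\in D_n\cap\mathcal K}(\hat X_u-X_u).
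\]
By the mean ergodic theorem, the proportion of cells of $D_n$ with $u\in\mathcal K$ and $X_u\le a$ tends to $\pi'$ in probability.
Each of these cells gains at least $b-a$ with probability at least $\epsilon\,\Pb(X\ge b)$, independently.
Since $|D_n|\sim2n^{3/2}$, putting $c_1=(b-a)\pi'\,\Pb(X\ge b)$ we get
\begin{equation}\label{tilted}
\Pb\big(G_n,\ \hat W_{v_n}<c_1\Gamma n^{3/4}\big)\to0 .
\end{equation}

The law of $\hat X_u$ has a density $f$ with respect to that of $X_u$, and $|f-1|\le\epsilon$.
Thus $\Ex[1/f(X)]\le1+2\epsilon^2$ for large $n$.
By Cauchy--Schwarz, an event of probability $q$ in the new model has probability at most $(1+2\epsilon^2)^{|D_n|/2}\sqrt q$ in the old one.
The prefactor is bounded in $n$, so (\ref{tilted}) also holds with $W$ in place of $\hat W$.
Summing over the possible cells $v_n$ and using (\ref{tail}),
\[
c_0\le\liminf_{n\to\infty}\,(6\sqrt n+1)\,\Pb(W\ge c_1\Gamma n^{3/4})\le C(c_1\Gamma)^{-2/3}.
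\]
This is false for large $\Gamma$.
Hence $\pi=0$ at $\rho_c$.

Now let $\rho>\rho_c$, and let $\pi_j(\rho)$ be the probability that the first $j$ cells of a path are saturated.
The optimal patch for $W^n$ at $\rho$ has mean size at most $\sum_{j\le n}\pi_j(\rho)$.
Using the same patch at $\rho_c$ gives
\[
m_n(\rho)-m_n(\rho_c)\le(\rho-\rho_c)\sum_{j\le n}\pi_j(\rho).
\]
Dividing by $n$ and letting $n\to\infty$, we obtain $\theta\le(\rho-\rho_c)\pi_j(\rho)$ for every $j$.
Saturation is a closed, increasing condition on $\rho$, so each $\pi_j$ is right-continuous.
Since $\pi_j(\rho_c)\to0$, it follows that $\theta=o(\rho-\rho_c)$.

This proves Theorem \ref{stream.thm}, except for the moments of $\mathcal H$.
Those of order $p<1/2$ are finite by (\ref{height}), and the case $p\ge1/2$ is treated in Section \ref{trib.sec}.

\section{Proofs: the lower bound}\label{lower.sec}

A path of length $k$ receives about $k/j$ tributaries of length comparable to $j$, for every dyadic $j<k$.
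We show that, on a positive proportion of scales, a fixed fraction of these tributaries are wet.
The contributing area per unit length at such a scale is then at least a constant times the sum of its values at the smaller ones, so it grows like a power.
The randomness of infiltration turns this area into large runoff.

We use two correlation inequalities.
Harris's inequality \cite{Har60} says that increasing events of independent real variables are positively correlated.
The BKR inequality \cite{Rei00} concerns a product measure on a finite product of finite sets.
It says that the probability that events $E_1,\ldots,E_j$ can be certified by pairwise disjoint sets of coordinates is at most $\prod_i\Pb(E_i)$.
Our coordinates are the pairs (arrow, $X$) of the cells.
The events concerned assert the existence of paths, or of patches with $X(A)>x$.
So the inequality extends to real $X$, by rounding $X$ down to finitely many values in $[-\infty,\rho]$ and taking an increasing limit.

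\subsection{The largest runoff in a box}

Throughout, $k\ge2$ is a power of $2$.
Put
\[
R_k(\lambda)=\{|x|\le\lambda\sqrt k,\ |t|\le\lambda k\},\qquad B_k=R_k(1),\qquad H_k=\max_{v\in B_k}W_v^k .
\]
For $\lambda\ge1$, the region $R_k(\lambda)$ is covered by $C\lambda^2$ lattice translates of $B_k$.
Let $M_k$ be the least $y\ge\rho$ such that $\Pb(H_k>y)\le1/4$.
It is non-decreasing in $k$.

We need two facts about the network.
First, for $\lambda\ge4$,
\begin{equation}\label{spread}
\Pb\big(\text{in rows $|t|\le4k$ some path visits both $|x|\le\tfrac14\lambda\sqrt k$ and $|x|>\lambda\sqrt k$}\big)\le Ce^{-c\lambda^2}.
\end{equation}
To see this, apply Hoeffding's maximal inequality to the paths started near $(\pm\frac58\lambda\sqrt k,-4k)$, which no other path can cross.

Second, call a cell \emph{$k$-tall} if its row is divisible by $k/2$ and its tree occupies more than $k/2$ rows.
Every path of $k+1$ cells contains a $k$-tall cell other than its last.
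A cell is $k$-tall with probability at most $Ck^{-1/2}$, by (\ref{height}).
For distinct cells in one row these events are certified by disjoint paths, so BKR shows that they are negatively correlated.
Hence the number $N_k(\lambda)$ of $k$-tall cells in $R_k(\lambda)$ satisfies $\|N_k(\lambda)\|_2\le C\lambda^2$.

\begin{lem}\label{box.lem}
Let $H_k^*$ be the maximum of $W^{4k}$ over the cells of $\Tr_{\gamma_{4k}}$ in rows $1$ to $4k$.
Then:
\begin{enumerate}
\item[(a)] $\Pb(H_k>sM_k)\le Ce^{-cs}$ for all $s>0$;
\item[(b)] $M_{2k}\le CM_k$;
\item[(c)] $\Ex(H_k^*)^2\le CM_k^2$ and $\mu_{2k}-\mu_k\le CM_k/k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that a patch rooted in $B_k$ has at most $k$ rows and sum greater than $(3j+1)M_k$.
Work from its leaves towards its root.
Whenever the remaining part rooted at the current cell has sum greater than $M_k$, detach that part.
A cell has at most two cells pointing to it, so each detached part has sum at most $2M_k+\rho\le3M_k$.
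What is left has sum at most $M_k$.
So there are $j$ disjoint patches, each with at most $k$ rows and sum greater than $M_k$.

By (\ref{spread}) their roots lie in $R_k(\lambda)$, except with probability $Ce^{-c\lambda^2}$.
Cover $R_k(\lambda)$ by $N\le C\lambda^2$ translates of $B_k$.
By BKR, the chance of $j$ such patches rooted in these translates is at most
\[
\binom{N+j-1}{j}4^{-j}\le2^{N-j}.
\]
Take $\lambda^2$ to be a small multiple of $j$.

(b) Cut a patch just below each of its $k$-tall cells.
The pieces are patches with at most $k$ rows.
So for large $\lambda$, outside the event in (\ref{spread}),
\[
H_{2k}\le(N_k(\lambda)+1)\max_{R_k(\lambda)}W^k .
\]
For a fixed large $\lambda$, part (a) and Markov's inequality give $\Pb(H_{2k}>CM_k)\le1/4$.

(c) Let $\lambda^*$ be the least integer $\lambda\ge4$ such that $R_k(\lambda)$ contains the cells in the definition of $H_k^*$.
By (\ref{spread}), and Hoeffding's inequality for $\gamma$, we have $\Pb(\lambda^*\ge\lambda)\le Ce^{-c\lambda^2}$.
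By (a) and (b), the maximum of $W^{4k}$ over $R_k(\lambda)$ has $L^4$ norm at most $C\lambda M_k$.
Summing over the values of $\lambda^*$ and using H\"older's inequality gives
\[
\Ex(H_k^*)^2\le CM_k^2,\qquad\Ex[N_k(\lambda^*)H_k^*]\le CM_k .
\]
If $I_t^{2k}>I_t^k$, then a path of $k+1$ cells ends at the side cell, so its tree contains a $k$-tall cell.
The trees of different side cells are disjoint.
Therefore
\[
k(\mu_{2k}-\mu_k)=\Ex\sum_{t=2k+1}^{3k}(I_t^{2k}-I_t^k)\le\Ex[N_k(\lambda^*)H_k^*].\qedhere
\]
\end{proof}

Put $\Mb_k=M_2+M_4+\cdots+M_k$.
Then $\Mb_{2k}\le C\Mb_k$, and part (c) gives
\begin{equation}\label{warm}
\Ex V_k\le CM_k,\qquad
\sum_{t=0}^{k-1}(\mu_k-\mu_t)=\sum_{s=1}^ks(\mu_s-\mu_{s-1})\le C\Mb_k .
\end{equation}

\subsection{Losses along a path}

At the critical point, the loss along a path cannot be much larger than the runoff that the slope generates.

\begin{lem}\label{loss.lem}
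We have $c\sqrt k\le L_k\le C\Mb_k$.
\end{lem}

\begin{proof}
As $\Ex S_k\le0$, we have $2L_k\ge2\Ex S_k^-\ge\Ex|S_k|$.
The i.i.d.\ values $X_{\gamma_t}$ are independent of the inflows, so $\Ex|S_k|\ge c\sqrt k$.

For the upper bound it suffices, by (\ref{warm}), to bound $\Delta_k$.
We will find a power of two $K>16$ and a constant $\Gamma$ such that, for every $k$,
\begin{equation}\label{step}
\Delta_k\ge\Gamma\Mb_k\quad\Longrightarrow\quad
\Mb_{Kk}\le\tfrac K2\Mb_k\ \text{ and }\ \Delta_{Kk}\ge\tfrac K2\Delta_k .
\end{equation}
If the hypothesis held for some $k$, it would then hold for $Kk,K^2k,\ldots$, with $\Delta_{K^ik}\ge(K/2)^i\Delta_k$.
As $K/2>K^{3/4}$, this would contradict (\ref{upper}).

So suppose that $\Delta_k\ge\Gamma\Mb_k$, whence $L_k\ge\Gamma\Mb_k$.
We choose $K$ first and $\Gamma$ afterwards; in this proof $c$ and $C$ depend on neither.
Let $n$ be an integer to be fixed below.
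Call a cell $u$ \emph{absorbing} if, when $u$ is taken as $\gamma_1$, there is an interval of rows within $(k,(n+1)k]$ on which
\[
\sum_t(X_{\gamma_t}+I_t^k)\le-L_k/4 .
\]
This depends only on the row of $u$ and those below it, so it is independent of whether $u$ is $k$-tall.

Split these rows into $n$ blocks of length $k$, and restart in each block.
By Lemma \ref{path.lem}(d) and the Paley--Zygmund inequality, each block independently has loss at least $L_k/2$ with probability at least $c$.
Replacing the restarted inflows of a block by $I_t^k$ adds a non-negative amount, whose mean is at most $C\Mb_k$ by (\ref{warm}).
Hence
\[
\Pb(u\text{ is not absorbing})\le(1-c)^n+Cn/\Gamma .
\]

Put $k'=Kk$.
Using (\ref{spread}), fix $\lambda$ so that, with probability at least $0.99$, the region $R=R_{k'}(\lambda)$ contains every patch rooted in $B_{k'}$ with at most $k'$ rows.
The mean number of $k$-tall cells in $R$ is at most $CK^{3/2}$.
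Also $M_{k'}\le K^CM_k\le K^CL_k/\Gamma$.
Take $n=\lceil C\log K\rceil$ with $C$ large, and then $\Gamma$ large.
With probability at least $0.9$, the following all hold:
\begin{enumerate}
\item[(i)] $R$ contains all of the patches just described;
\item[(ii)] $R$ contains at most $N=CK^{3/2}$ cells that are $k$-tall, and all of them are absorbing;
\item[(iii)] $\max_RW^{k'}<L_k/(4(N+1))$.
\end{enumerate}

Assume (i)--(iii), take $v\in B_{k'}$, and keep only the lowest $k'$ rows of $\Tr_v$.
Suppose that this tree has a wet path of more than $(n+2)k$ cells.
One of its first $k$ cells is $k$-tall, so the path contains an interval on which $\sum(X_{\gamma_t}+I_t^k)\le-L_k/4$.
On this interval the actual inflow can exceed $I_t^k$ only if the side tree contains a $k$-tall cell of $R$.
That happens at most $N$ times.
Including the runoff entering at the top of the interval, the runoff at its bottom is at most
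\[
(N+1)\max_RW^{k'}-L_k/4<0,
\]
which is impossible.

Thus, on (i)--(iii), $H_{k'}\le\max_{B_{k'}}W^{k''}$, where $k''$ is the least power of $2$ with $k''\ge(n+2)k$.
For large $K$, the box $B_{k'}$ is covered by $CK^{3/2}$ translates of $B_{k''}$.
By Lemma \ref{box.lem}(a) and (b), with probability at least $0.9$ this maximum is at most $CM_{k''}\log K\le(\log K)^CM_k$.
Hence $M_{k'}\le(\log K)^CM_k$.
For large $K$ we conclude that
\[
\Mb_{k'}\le\Mb_k+M_{k'}\log_2K\le\tfrac K2\Mb_k .
\]

Finally, (\ref{warm}) at $k'$ gives $k\mu_{k'}\le-\Delta_k+C\Mb_{k'}$.
So for large $\Gamma$,
\[
\Delta_{k'}\ge-k'\mu_{k'}\ge K(\Delta_k-C\Mb_{k'})\ge\tfrac K2\Delta_k .
\]
This proves (\ref{step}).
\end{proof}

\subsection{Wet tributaries}\label{trib.sec}

Let $K$ now be a new large power of $2$.
Call $k=K^j$, $j\ge2$, a \emph{good scale} if $\Mb_k\ge K^{1/4}\Mb_{k/K}$.
We have $\Mb_{K^j}\ge cK^{j/2}$, and always $\Mb_{Kk}\le K^C\Mb_k$.
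If $g$ of the exponents up to $j$ are good, it follows that $Cg+j/4\ge j/2-O(1)$.
So the good exponents have positive lower density.

Since $\Mb_k\le\Mb_{k/K}+M_k\log_2K$, a good scale has $\Mb_{k/K}\le M_k\log_2K/(K^{1/4}-1)$.
By Lemma \ref{loss.lem} we can fix $K$ so that
\begin{equation}\label{good}
L_{k/K}\le M_k/100\qquad\text{at every good scale.}
\end{equation}
In particular $M_k\to\infty$.

\begin{lem}\label{capture.lem}
There is a power of two $\Lambda$ such that, for every large good $k$ and with $h=k/(K\Lambda)$, the following event has probability at least $c$.
There is a cell $v$, in some row $s\in[1,3k+1]$, whose path
\begin{enumerate}
\item[(i)] avoids $\gamma$ and stays in $|x|\le C\sqrt k$ in rows $s$ to $s+h$;
\item[(ii)] joins $\gamma$ by row $4k$;
\item[(iii)] has slab runoff at least $M_k/2$ from $v$ until it joins $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We first produce a large runoff, then bring $\gamma$ near it, and then let the two paths meet.

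As $M_k>\rho$, the definition of $M_k$ gives $\Pb(H_k\ge M_k)\ge1/4$.
Fix $\lambda\ge8$ so that, with probability at least $7/8$, $\gamma$ stays in $|x|\le\lambda\sqrt k/4$ up to row $4k$.
Place a translate of $B_k$ with its centre near $(\lambda\sqrt k,2k+1)$.
Let $s$ be the first row in which this box has a cell with slab runoff at least $M_k$, and let $v$ be the leftmost such cell.
With probability at least $1/8$ this cell exists and its distance from $\gamma_s$ is between $\lambda\sqrt k/2$ and $2\lambda\sqrt k$.
Condition on $\mathcal F_s$ on this event, and let $\gamma'$ be the path from $v$.

Let $Q$ be the set of cells in rows $s$ to $s+h$ within horizontal distance $\lambda'\sqrt h$ of $v$.
Restart at row $s+1$, and compute the loss along $\gamma'$ up to row $s+h$ using only patches inside $Q$.
Let $E$ be the event that $\gamma'$ stays in $Q$ and this loss is at most $M_k/4$.
It depends only on the variables in $Q$.
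For a large constant $\lambda'$, (\ref{spread}) shows that the restriction to $Q$ is unlikely to have any effect.
So (\ref{good}) and Markov's inequality give $\Pb(E)\ge1/2$.

Choose $\Lambda\ge\lambda'^2$ so large that two paths at distance at most $3\lambda'\sqrt h$ meet within $\Lambda h$ steps with probability at least $3/4$.
Let $E'$ be the event that $\gamma$ avoids $Q$, and is within horizontal distance $2\lambda'\sqrt h$ of $v$ in row $s+h$.
It depends only on arrows outside $Q$, so it is independent of $E$.
The initial distance lies between $2\lambda'\sqrt h$ and $C\sqrt h$, so $\Pb(E')\ge c$ by Donsker's theorem.

On $E\cap E'$, restart at row $s+h+1$.
With probability at least $3/4$ the paths meet within the next $\Lambda h=k/K$ rows.
By (\ref{good}), with probability at least $0.96$ the loss along $\gamma'$ in those rows is at most $M_k/4$.
When both happen, (i)--(iii) hold.
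\end{proof}

On the event of the lemma, a fixed region of $Ck^{3/2}$ cells contains at least $h/2$ cells which have slab runoff at least $M_k/2$ and end a wet path of $h/2$ cells.
Taking expectations, at every large good scale
\begin{equation}\label{onepoint}
\Pb(W^{4k}\ge M_k/2)\ge ck^{-1/2},\qquad\Pb(\mathcal H\ge h/2)\ge ck^{-1/2}.
\end{equation}
There are infinitely many good scales, and consecutive ones have ratio at least $K$.
So the second bound gives $\Ex\mathcal H^{1/2}=\infty$, which completes the proof of Theorem \ref{stream.thm}.

\subsection{Contributions from all scales}

For cells $w\in\Tr_z$ of the slab, let $p(w,z)$ be the conditional probability, given the arrows, that the slab runoff exceeds $1$ at every cell of the path from $w$ to $z$.

\begin{lem}\label{var.lem}
Given the arrows, the slab runoff at $z$ has variance at least $c\sum_wp(w,z)^2$.
\end{lem}

\begin{proof}
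Fix the arrows.
Let $g_w(x)$ be the mean slab runoff at $z$ when $X_w$ is set equal to $x$.
This is a non-decreasing function.
The event defining $p(w,z)$ is increasing, so it has probability at least $p(w,z)$ when $X_w$ is set equal to $\rho$.
On that event, lowering $X_w$ by at most $1$ lowers the runoff at $z$ by the same amount.
Thus
\[
g_w(y)-g_w(x)\ge p(w,z)(y-x)\qquad\text{for }\rho-1\le x\le y\le\rho .
\]
Hence $\Var g_w(X_w)\ge p(w,z)^2\Var(X\vee(\rho-1))$.
The last variance is positive, because $X$ is non-constant with essential supremum $\rho$.
The centred variables $g_w(X_w)$ are projections of the runoff onto orthogonal subspaces, so Bessel's inequality completes the proof.
\end{proof}

Let $k_1<k_2<\cdots$ consist of every $r$th good scale, starting from a large one, where $r$ is a large constant chosen below.
By positive density, $k_i\le C^i$.
Put $n_i=k_i/(4K\Lambda)$, which is a quarter of the $h$ in Lemma \ref{capture.lem}.
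We take $r$ large enough that $n_{i+1}\ge4k_i$.

For a cell $w$ off $\gamma$ whose path joins $\gamma$, let $z(w)$ be the side cell through which it does so.
Let $d(w)$ be the number of cells on the path from $w$ to $z(w)$.

\begin{lem}\label{area.lem}
There are $c_1,c_2>0$ with the following property.
Put $q_i=c_2k_i(1+c_2)^{i-1}$.
Let $E_i$ be the event, determined by the arrows, that some side cell $z$ in a row less than $4k_i$ satisfies
\[
\sum_{w\in\Tr_z:\ d(w)>n_i}p(w,z)^2\ge q_i ,
\]
the sum being over cells of the slab.
Then $\Pb(E_i)\ge c_1$ for all $i$.
\end{lem}

\begin{proof}
Call a cell a \emph{candidate} if it is $n_i$-tall, lies in rows $1$ to $4k_i$, and has $|x|\le C\sqrt{k_i}$, with $C$ as in Lemma \ref{capture.lem}.
The mean number of candidates is at most a constant $C'$.
Call a candidate $u$ \emph{useful} if it is off $\gamma$, joins $\gamma$ by row $4k_i$, and has $d(u)\ge3n_i$.

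On the event of Lemma \ref{capture.lem}, one of the first $n_i$ cells of the path from $v$ is a useful candidate $u$, and the runoff exceeds $1$ from $u$ to $z(u)$.
So the conditional probability of that event, given the arrows, is at most $\sum_{u\text{ useful}}p(u,z(u))$.
This conditional probability has mean at least $c$, so it is at least $c/2$ with probability at least $c/2$.
The number of candidates exceeds $4C'/c$ with probability at most $c/4$.
Hence there is a $c_1\in(0,1)$, independent of $i$ and $r$, such that
\begin{equation}\label{useful}
\Pb\big(\text{some useful $u$ has }p(u,z(u))\ge c_1\big)\ge2c_1 .
\end{equation}
Put $c_2=c_1^3/(32K\Lambda)$.
We argue by induction, supposing that $\Pb(E_j)\ge c_1$ for all $j<i$.

For a candidate $u$, let $\gamma'$ be the first $n_i$ cells of its path.
For each $j<i$, split the rows of $\gamma'$ into $n_i/(4k_j)$ blocks of length $4k_j$, and restart along $\gamma'$ in each block.
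The copies of $E_j$ in these blocks are independent.
Call $u$ \emph{rich} if, for every $j<i$, the event $E_j$ occurs in at least a fraction $c_1/2$ of the blocks.
By Chebyshev's inequality,
\[
\Pb(u\text{ is not rich})\le\sum_{j<i}\frac{16k_j}{c_1n_i}\le\frac{c_1}{C'}
\]
if $r$ is large.
Being a candidate depends on arrows above the row of $u$, and being rich depends on the other arrows.
So all candidates are rich with probability at least $1-c_1$.
By (\ref{useful}), with probability at least $c_1$ there is a rich useful candidate $u$ with $p(u,z)\ge c_1$, where $z=z(u)$.

We show that this $z$ satisfies the inequality in the lemma.
Each of the $n_i$ cells $w$ of $\gamma'$ has $p(w,z)\ge c_1$.
Each block in which $E_j$ occurs supplies a set of cells $w$ off $\gamma'$ with $\sum p'(w)^2\ge q_j$.
Here $p'(w)$ is the conditional probability that the runoff, restarted in that block, exceeds $1$ from $w$ until its path reaches $\gamma'$.

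These sets are disjoint.
For a given $j$ they lie in different rows.
For different $j$, the number of cells from $w$ to $\gamma'$ lies in the disjoint ranges $(n_j,4k_j]$.
Restarting only lowers runoff, so Harris's inequality, applied to $X$ given the arrows, yields
\[
p(w,z)\ge p'(w)\,p(u,z)\ge c_1p'(w).
\]
All the cells counted have $d(w)>n_i$, because $d(u)\ge3n_i$.
The sum in the lemma is therefore at least
\[
c_1^2\Big(n_i+\sum_{j<i}\frac{c_1n_i}{8k_j}\,q_j\Big)
\ge c_2k_i\Big(1+\sum_{j<i}\frac{q_j}{k_j}\Big)=q_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
The upper bounds are (\ref{upper}) and (\ref{tail}).
On $E_i$, choose the cell $z$ by a fixed rule depending only on the arrows.
Its slab runoff is at most $H^*_{k_i}$.
Lemmas \ref{box.lem}(c), \ref{var.lem} and \ref{area.lem} give
\[
CM_{k_i}^2\ge\Ex(H^*_{k_i})^2\ge c\,q_i .
\]
By (\ref{onepoint}),
\[
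m_{4k_i}\ge cM_{k_i}k_i^{-1/2}\ge c(1+c_2)^{i/2}.
\]
Now $k_i\le C^i$, the sequence $m_n$ is non-decreasing, and $m_1>0$.
So $m_n\ge cn^\eta$ for some $\eta>0$ and all $n$.

We have $W^n\le\rho n^2$ and $W^n\le W$.
For $p<1$ it follows that $m_n\le(\rho n^2)^{1-p}\,\Ex W^p$, so $\Ex W^p=\infty$ when $2(1-p)<\eta$.

Finally, the lowest $n$ rows of $\Tr_v$ contain $n$ cells on average.
Hence for $\rho<\rho_c$
\[
\Ex W\ge m_n(\rho)\ge m_n(\rho_c)-(\rho_c-\rho)n .
\]
Take $n=\lfloor1/(\rho_c-\rho)\rfloor$.
\end{proof}

\section{Two-point $X$}

In \cite{Jon19} the exact results are for $\Pb(X=1)=\alpha=1-\Pb(X=-1)$, with $\alpha$ as the parameter.
This is our model with $\rho=1$ and $J\in\{0,2\}$, so that $\kappa=2$ and $\zeta=\alpha$.
We check that the theorems apply at the critical value of $\alpha$.

Each $\mu_n$ is continuous in $\alpha$, and $\mu_n-2\alpha$ is non-decreasing.
Given the arrows, a cell is the root of at most $4^j$ patches of size $j$.
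Each of them has positive sum with probability at most $2^j\alpha^{j/2}$.
Therefore $\mu\le2\alpha-1+\sum_{j\ge1}j(8\sqrt\alpha)^j$, which is negative for small $\alpha$.

Put $\alpha^*=\sup\{\alpha:\mu\le0\}$.
The argument for (\ref{muzero}), using (\ref{criterion}), shows that $\mu=0$ at $\alpha^*$ and that $\alpha^*<1/2$.
So $\rho_c>1$, $\rho_c=1$ or $\rho_c<1$ according as $\alpha<\alpha^*$, $\alpha=\alpha^*$ or $\alpha>\alpha^*$.
All the statements of Theorems \ref{main.thm} and \ref{stream.thm} at the critical point therefore hold at $\alpha^*$.
In particular, for every $\beta\in(0,1)$, the finite critical mean and the $x^{-3/2}$ tail found on the BGW tree both fail on the diamond lattice.

\end{document}
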